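\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tp}{\otimes}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\b}{\mathfrak{b}}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\l}{\mathfrak{l}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of the coideal property\\ for quantum super-spherical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof that the quantum super-spherical subalgebras of Algethami, Mudrov and Stukopin are left coideals in general linear and orthosymplectic quantum supergroups. It rests on a single congruence for the coproduct of an iterated $q$-commutator. We also find the exact condition that the Cartan terms of the generators must satisfy.
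\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the coideal property of quantum super-spherical pairs. Letzter \cite{Let} quantized a symmetric pair $(\g,\k)$ of Lie algebras by a coideal subalgebra of $U_q(\g)$. Her construction was carried over to Kac--Moody algebras in \cite{K} and to generalized Satake diagrams in \cite{RV}. Graded versions are due to Shen \cite{Shen}, to Shen and Wang \cite{SW}, and to Algethami, Mudrov and Stukopin \cite{AMS}. The last of these works treats general linear and orthosymplectic $\g$ and admits odd roots in the Levi subalgebra $\l\subset\k$. Its main theorem, \cite[Theorem 5.3]{AMS}, attaches a left coideal subalgebra $U_q(\k)\subset U_q(\g)$ to every graded Satake diagram. The sequels \cite{AMS2,MS} extend the classical part of the theory to other polarizations and to affine algebras.

In all these constructions, a generator of $U_q(\k)$ mixes a simple root vector with a composite one, and the difficulty lies in the coproduct of the latter. Letzter \cite[Section 7]{Let2} and Kolb \cite[Proposition 5.2]{K} express the composite vector through the adjoint action of $U_q(\l)$ and apply the formula for the coproduct of that action. Shen and Wang follow Kolb in defining it by Lusztig automorphisms, for $\l$ without isotropic simple roots. Shen \cite[Proposition 4.6]{Shen} handles type AIII by expanding such an automorphism in $q$-commutators and arguing by induction along the diagram. The proof in \cite{AMS} uses the Khoroshkin--Tolstoy description of the coproducts of all Cartan--Weyl generators \cite[Proposition 8.3]{KT}, together with a special normal order whose existence is left to a case-by-case check.

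\subsection{Current work}

We replace these tools by one computation, Lemma \ref{key}. Take a simple root vector and form its successive $q$-commutators with arbitrary simple root vectors of $\l$. We call the result a chain. Modulo $U_q(\g)\tp U_q(\l)$, the coproduct sends a chain $x$ of weight $-\bt$ to $q^{h_\bt}\tp x$. The coideal property follows at once (Theorem \ref{main}). The argument needs no PBW basis, braid group, antipode, Serre relations or representation theory of $\l$, and it has no cases. Proposition \ref{KTchain} checks, directly from their definition, that the root vectors used in \cite{AMS} are chains.

The underlying idea is Letzter's: up to Cartan factors, a chain is an iterated adjoint action written out. Induction on $q$-commutators appears, for type AIII, in Shen's proof. What we add is that the induction runs for any sequence of roots of $\l$, of any parities, and that this already covers the vectors of \cite{AMS}.

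One point of the statement has to be corrected. The generators in \cite[Theorem 5.3]{AMS} may contain a term $\grave c_\al(q^{u_\al}-1)$, where $u_\al$ is any Cartan element centralizing $\l$. In that generality the assertion is false, see Section \ref{SecExample}. Theorem \ref{main} gives the necessary and sufficient condition on $u_\al$, and every subalgebra related to a K-matrix in \cite{AMS} meets it. We also include a brief proof that $\k$ is spherical (Proposition \ref{spherical}). The K-matrices themselves are not revisited.

\section{Preliminaries}

Here we fix notation, which is that of \cite{AMS} except that we write $k_\la$ for $q^{h_\la}$.

\subsection{Quantum supergroup $U_q(\g)$}

Let $\g$ be a general linear or orthosymplectic Lie superalgebra with Cartan subalgebra $\h$, root system $\Rm$, simple roots $\Pi$, and invariant form $(-,-)$ on $\h^*$. The parity of $\la\in\Z\Pi$ is denoted by $|\la|$. Fix $q\in\C^\times$ that is not a root of unity.

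The Hopf superalgebra $U=U_q(\g)$ is generated by elements $e_\mu,f_\mu$ of parity $|\mu|$, where $\mu\in\Pi$, and by commuting even group-like elements $q^h$, with $h$ in a lattice of $\h$. Put $F_\mu=k_\mu f_\mu$. The proof of the coideal property uses only the identities
\begin{gather}
k_\la k_{\la'}=k_{\la+\la'},\qquad k_\la F_\mu=q^{-(\la,\mu)}F_\mu k_\la,\label{rel}\\
\Delta(e_\mu)=e_\mu\tp1+k_\mu\tp e_\mu,\qquad
\Delta(F_\mu)=F_\mu\tp1+k_\mu\tp F_\mu,\label{cop}
\end{gather}
and the sign rule $(a\tp b)(c\tp d)=(-1)^{|b||c|}ac\tp bd$. A $\Z_2$-graded subalgebra $B\subset U$ is a left coideal if $\Delta(B)\subset U\tp B$. Since $U\tp B$ is a subalgebra, it suffices to check this on generators.

\subsection{Composite root vectors}

For polynomials $x,y$ in the $F$'s, of respective weights $-\bt$ and $-\mu$, set
$$
[x,y]_q=xy-(-1)^{|\bt||\mu|}q^{-(\bt,\mu)}yx .
$$
Consider a total order on the positive roots, leaving out those that are twice a root. It is normal if every root that is a sum of two others lies between them. Given such an order, the algorithm of Khoroshkin and Tolstoy (\cite{KT}; see also \cite[Algorithm 3.1]{KT2}) defines
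\begin{equation}\label{KT}
F_\gm=[F_\bt,F_\mu]_q,\qquad \gm=\bt+\mu,\quad \mu<\gm<\bt .
\end{equation}
Here the segment $[\mu,\bt]$ must be minimal, meaning that it contains no other pair of roots with sum $\gm$. We need the definition (\ref{KT}) only for comparison with \cite{AMS}.

\section{Classical super-spherical pairs}

Fix $\Pi_\l\subset\Pi$ and put $\bar\Pi_\l=\Pi\setminus\Pi_\l$. Let $\l$ be generated by $e_\mu,f_\mu$ with $\mu\in\Pi_\l$, and let $\Rm_\l^+$ be its set of positive roots. For $\nu\in\bar\Pi_\l$ put
$$
\Rm(\nu)=\Rm\cap(\nu+\Z_+\Pi_\l).
$$

A pseudo-symmetric triple of \cite[Section 4.1]{AMS} supplies an even permutation $\tau$ of $\Pi$ preserving $\Pi_\l$, and an even automorphism $w_\l$ of $\Rm$, called the Weyl operator. To each $\al\in\bar\Pi_\l$ it assigns the root $\tilde\al=w_\l\tau(\al)$. The operator $w_\l$ is defined by reversing the list of weights of the natural module of each component of $\l$. Weights in one list differ by elements of $\Z\Pi_\l$, so $w_\l$ is the identity modulo $\Z\Pi_\l$. Thus
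\begin{equation}\label{data}
\tilde\al\in\Rm\bigl(\tau(\al)\bigr),\qquad |\tilde\al|=|\al| .
\end{equation}
We use nothing else about the triple.

Choose $c_\al\in\C^\times$, $\grave c_\al\in\C$, and $u_\al\in\h$ centralizing $\l$, with $u_\al=0$ unless $\al$ is even and $\tilde\al=\al$. The subalgebra $\k\subset\g$ is generated by $\l$ and by
$$
h_{\tilde\al}-h_\al,\qquad x_\al=e_\al+c_\al f_{\tilde\al}+\grave c_\al u_\al,\qquad \al\in\bar\Pi_\l .
$$
The next statement is proved in \cite{AMS} by comparing leading terms. The comparison becomes shorter if one filters $\g$ by height.

\begin{propn}\label{spherical}
The subalgebra $\k$ is spherical: $\k+\b_-=\g$ for the negative Borel subalgebra $\b_-$.
\end{propn}
\begin{proof}
For $r\geqslant0$, let $\g_{\leqslant r}$ be the sum of $\b_-$ and the root spaces of height at most $r$. For every $\mu\in\Pi$, the subalgebra $\k$ contains an element of $e_\mu+\g_{\leqslant0}$. A bracket of $r\geqslant 1$ such elements equals the same bracket of the $e_\mu$ modulo $\g_{\leqslant r-1}$. Hence $\g_{\leqslant r}\subset\k+\g_{\leqslant r-1}$, and induction on $r$ finishes the proof.
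\end{proof}

A root $\gm\in\Rm(\nu)$ other than $\nu$ is not simple, so it is a sum of two positive roots. In any such sum one term lies in $\Rm(\nu)$ and the other in $\Rm_\l^+$, as one sees from the coefficients of the simple roots. By a \emph{path} we mean a sequence $\bt_0,\ldots,\bt_r$ in $\Rm(\nu)$ with all $\bt_j-\bt_{j-1}\in\Pi_\l$.

\begin{lemma}\label{path}
If $\bt,\gm\in\Rm(\nu)$ and $\mu=\gm-\bt\in\Rm^+_\l$, then there is a path from $\bt$ to $\gm$.
\end{lemma}
\begin{proof}
The bracket of two root spaces of $\g$ is non-zero whenever the sum of their roots is a root. This is evident for general linear $\g$; see \cite[\S2.5]{Kac} for orthosymplectic $\g$. Thus $[\g_\mu,\g_\bt]\neq0$. The space $\ad(\g_\mu)$ lies in the span of the products $\ad(e_{\mu_r})\cdots\ad(e_{\mu_1})$ with $\mu_j\in\Pi_\l$ and $\sum_j\mu_j=\mu$. One of these products does not kill $\g_\bt$, and then every $\bt_j=\bt+\mu_1+\dots+\mu_j$ is a root.
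\end{proof}

\section{Coideal subalgebras}

Let $U_q(\l)\subset U$ be the Hopf subalgebra generated by $e_\mu,f_\mu,k_\mu^{\pm1}$ with $\mu\in\Pi_\l$.

\begin{definition}
A \emph{chain} is an element
$$
[\ldots[[F_\nu,F_{\mu_1}]_q,F_{\mu_2}]_q,\ldots,F_{\mu_r}]_q,
\qquad \nu\in\bar\Pi_\l,\quad \mu_1,\ldots,\mu_r\in\Pi_\l,\quad r\geqslant0 .
$$
\end{definition}

\begin{lemma}\label{key}
Every chain $x$ of weight $-\bt$ satisfies $\Delta(x)\equiv k_\bt\tp x$ modulo $U\tp U_q(\l)$.
\end{lemma}
\begin{proof}
For $x=F_\nu$ this follows from (\ref{cop}). Assume it for $x$, take $\mu\in\Pi_\l$, and put $s=(-1)^{|\bt||\mu|}q^{-(\bt,\mu)}$. The subalgebra $U\tp U_q(\l)$ contains $\Delta(F_\mu)$, so
\begin{align*}
\Delta([x,F_\mu]_q)&\equiv(k_\bt\tp x)\,\Delta(F_\mu)-s\,\Delta(F_\mu)\,(k_\bt\tp x)\\
&=\bigl((-1)^{|\bt||\mu|}k_\bt F_\mu-sF_\mu k_\bt\bigr)\tp x+k_{\bt+\mu}\tp[x,F_\mu]_q .
\end{align*}
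The first term in the last line vanishes by (\ref{rel}).
\end{proof}

Chains suffice to quantize the vectors $f_{\tilde\al}$. Indeed, Lemma \ref{path} and induction on the height give a path from $\tau(\al)$ to $\tilde\al$, and the chain along this path turns into a non-zero element of $\g_{-\tilde\al}$ at $q=1$. No normal order is required for this.

In \cite{AMS}, the vector $F_{\tilde\al}$ is instead defined by (\ref{KT}). The normal order is taken on the positive roots spanned by the connected component of $\nu=\tau(\al)$ in $\Pi_\l\cup\{\nu\}$, and the roots of $\l$ come first in it. This also leads to a chain.

\begin{propn}\label{KTchain}
For any such order and any $\gm\in\Rm(\nu)$, the algorithm (\ref{KT}) can be run so that $F_\gm$ is a chain.
\end{propn}
\begin{proof}
Let $\gm\neq\nu$. Among the decompositions $\gm=\bt+\mu$ with $\bt\in\Rm(\nu)$ and $\mu\in\Rm_\l^+$, take the one with the smallest $\bt$. Join $\bt$ to $\gm$ by a path $\bt_0,\ldots,\bt_r$. Since the roots of $\l$ come first, normality gives $\bt_0>\bt_1>\dots>\bt_r$. But $\bt_{r-1}$ also occurs in a decomposition of $\gm$. Hence $r=1$, that is, $\mu\in\Pi_\l$.

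Every other decomposition of $\gm$ has a term greater than $\bt$, so the segment $[\mu,\bt]$ is minimal. It yields $F_\gm=[F_\bt,F_\mu]_q$, and $F_\bt$ is a chain by induction on the height.
\end{proof}

We can now prove the main result. The elements $u_\al$ are taken so that $q^{u_\al}\in U$.

\begin{thm}\label{main}
For each $\al\in\bar\Pi_\l$, let $F_{\tilde\al}$ be any linear combination of chains of weight $-\tilde\al$, for instance the root vector of Proposition \ref{KTchain}. Let $U_q(\k)$ be generated by $U_q(\l)$ and by
$$
k_{\tilde\al-\al}^{\pm1},\qquad
X_\al=k_{\tilde\al-\al}e_\al+c_\al F_{\tilde\al}+\grave c_\al(q^{u_\al}-1),\qquad\al\in\bar\Pi_\l .
$$
Then $U_q(\k)$ is a left coideal subalgebra of $U_q(\g)$ if and only if, for every $\al\in\bar\Pi_\l$,
\begin{equation}\label{cond}
\grave c_\al=0,\qquad\text{or}\qquad q^{u_\al}=k_{\tilde\al},\qquad\text{or}\qquad q^{u_\al}\in U_q(\k).
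\end{equation}
\end{thm}
\begin{proof}
Write $B=U_q(\k)$. Each $X_\al$ has parity $|\al|$ by (\ref{data}), so $B$ is graded. The coproducts of the generators other than $X_\al$ lie in $B\tp B$.

Modulo $U\tp B$, the congruence $\Delta(y)\equiv k_{\tilde\al}\tp y$ holds for $y=F_{\tilde\al}$ by Lemma \ref{key}, and trivially for $y=1$. It also holds for $y=k_{\tilde\al-\al}e_\al$, since then $\Delta(y)=k_{\tilde\al}\tp y+y\tp k_{\tilde\al-\al}$. By linearity it holds for $y=X_\al-\grave c_\al q^{u_\al}$. Therefore
$$
\Delta(X_\al)\equiv k_{\tilde\al}\tp(X_\al-\grave c_\al q^{u_\al})+\grave c_\al\, q^{u_\al}\tp q^{u_\al}
\equiv\grave c_\al\,(q^{u_\al}-k_{\tilde\al})\tp q^{u_\al}.
$$
The last tensor belongs to $U\tp B$ exactly when (\ref{cond}) holds.
\end{proof}

Condition (\ref{cond}) is satisfied if $u_\al=0$, and if $u_\al=h_\al$ with $\tilde\al=\al$. The latter is the only case in which a Cartan term occurs for the K-matrices of \cite{AMS}. For arbitrary $u_\al$, the same proof gives a coideal once $q^{\pm u_\al}$ is added to the generators.

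The polarization of $\g$ played no role above. The theorem therefore also applies to the triples of \cite{AMS2}, which satisfy (\ref{data}) by definition.

\begin{remark}
The notation of \cite{AMS} presupposes that the choice of minimal segments in (\ref{KT}) is immaterial. This is so up to a non-zero factor in $F_{\tilde\al}$, which is absorbed by $c_\al$. Indeed, by \cite[Theorem 4.1]{KT2} the normalized universal R-matrix is unique, and it is a fixed Cartan factor times the ordered product of the $q$-exponentials of non-zero tensors $t_\gm\in\C\, e_\gm\tp f_\gm$. Compare its components of weight $(\gm,-\gm)$ for two runs of the algorithm. Induction on the height shows that $t_\gm$ is the same for both. This concerns only the meaning of the notation and is not used in any proof above.

We also note that in the two explicit formulas for $F_{\tilde\al}$ with general linear $\g$ in \cite[Section 5.1]{AMS}, the subscripts $q$ and $\bar q$ must be interchanged to agree with (\ref{KT}).
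\end{remark}

\subsection{Necessity of the restriction on the Cartan term}\label{SecExample}

Condition (\ref{cond}) is not automatic. Take $\g=\mathfrak{gl}(2|2)$ with simple roots
$$
\al_1=\delta_1-\varepsilon_1,\qquad \al_2=\varepsilon_1-\varepsilon_2,\qquad \al_3=\varepsilon_2-\delta_2 .
$$
Let $\Pi_\l=\varnothing$ and let $\tau$ exchange $\al_1$ with $\al_3$; this is one of the Satake diagrams of \cite{AMS}. Choose $c_{\al_1}=1$, $c_{\al_3}=-1$, $\grave c_{\al_2}\neq0$ and $u=u_{\al_2}=2h_{\al_2}$.

The natural module has a basis $v_1,\ldots,v_4$ of weights $\delta_1,\varepsilon_1,\varepsilon_2,\delta_2$, and $k_\la$ acts on a vector of weight $\zeta$ by $q^{(\la,\zeta)}$. In terms of matrix units, $e_{\al_i}\mapsto e_{i,i+1}$, while $f_{\al_1},f_{\al_2},f_{\al_3}\mapsto -e_{21},e_{32},e_{43}$. Then $k_{\al_3-\al_1}$ acts by the scalar $q$, and
\begin{gather*}
X_{\al_1}\mapsto q(e_{12}+e_{43}),\qquad X_{\al_3}\mapsto q^{-1}(e_{21}+e_{34}),\\
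X_{\al_2}\mapsto e_{23}+q^{-1}c_{\al_2}e_{32}+\grave c_{\al_2}\bigl((q^2-1)e_{22}+(q^{-2}-1)e_{33}\bigr).
\end{gather*}
The last matrix has an eigenvector $w=av_2+bv_3$, and $ab\neq0$ because both of its off-diagonal entries in the middle block are non-zero. The plane spanned by $w$ and $av_1+bv_4$ is invariant under all the generators of $U_q(\k)$. It does not contain $q^uw=q^2av_2+q^{-2}bv_3$. Hence $q^u\notin U_q(\k)$. Since $q^u\neq k_{\al_2}$ as well, Theorem \ref{main} shows that this $U_q(\k)$ is not a left coideal.

\end{document}
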